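\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fl}{\overline{\mathbb{F}}_\ell}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\wJ}{\widetilde{J}}
\newcommand{\wQ}{\widetilde{Q}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\bs}{\backslash}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
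\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title{The exterior square $\varepsilon$-factors of $\GL_r$ with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a non-archimedean local field of residue characteristic $p$. We prove the functional equation of the twisted Jacquet--Shalika integrals for every smooth representation of $\GL_r(F)$ over every $\Z[1/p,\mu_{4p^\infty}]$-algebra. Its $\varepsilon$-factor coincides with the one given by the Langlands--Shahidi method and with Deligne's constant $\varepsilon_0$. This applies in particular to $\ell$-modular representations and to $\ell$-adic families. The comparison of the two analytic factors is purely local.
\end{abstract}

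\maketitle

\section{Introduction}

We begin with the main theorem. The objects occurring in it are defined fully in Sections \ref{secprelim}--\ref{secjs}.

Let $F$ be a non-archimedean local field of any characteristic, whose residue field has $q$ elements and characteristic $p$. Let $G_r=\GL_r(F)$ with $r\ge2$, and let $\psi$ be a non-trivial additive character of $F$. For $p$-adic $F$ and an irreducible generic complex representation $\pi$ of $G_r$, Raghunathan \cite{Rag} showed by global methods that the Jacquet--Shalika factor agrees with the Langlands--Shahidi factor, and hence with the Galois factor:
\begin{equation}\label{rag}
\varepsilon_{JS}(s,\pi,\wedge^2,\psi)=\varepsilon_{Sh}(s,\pi,\wedge^2,\psi)=\varepsilon_{G}(s,\pi,\wedge^2,\psi).
\end{equation}
We extend this to all smooth representations and to arbitrary rings of coefficients.

Let $\Lambda=\Z[1/p,\mu_{4p^\infty}]\subset\C$. This ring contains $\sqrt q$ and the values of $\psi$. Let $M=G_r\times F^\times$, and let $V$ be a smooth $\Lambda[M]$-module. The basic example is $\pi\boxtimes\eta$, where $\pi$ is a smooth representation of $G_r$ over a $\Lambda$-algebra $R$ and $\eta:F^\times\to R^\times$ is a smooth character. Write $V_\psi$ for the Whittaker coinvariants of $V$, and replace $q^{-s}$ by an indeterminate $X$. The Jacquet--Shalika integral and its dual are then series
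\[
J(v,\phi)\in V_\psi((X)),\qquad \wJ(v,\phi)\in V_\psi((X^{-1})).
\]
The Langlands--Shahidi method compares the Jacquet integral $\lambda(f)$ of a section induced from $V$ to $\mathrm{GSpin}_{2r}$ with the Jacquet integral $\lambda'(Af)\in V_\psi((X))$ of its image under the intertwining operator.

Since $L$- and $\varepsilon$-factors do not respect congruences, we normalise them following Deligne \cite{Del} and Helm--Moss \cite{HM15}. Fix a geometric Frobenius element $\Phi$ in the Weil group $W_F$ and an element $\tau$ of the inertia group $I_F$ which topologically generates its tame quotient. Put $\Sigma=1+\tau+\dots+\tau^{q-1}$. If $\pi\boxtimes\eta$ is complex and irreducible, let $\rho$ be the semisimple representation of $W_F$ attached to $\pi$, let $\varrho=\wedge^2\rho\otimes\eta$, and let $T\subset\varrho$ be the subspace fixed by wild inertia. Set
\begin{equation}\label{defQ}
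\begin{gathered}
Q=\det(1-X\Phi\mid T),\qquad \wQ=\det(\Sigma^{-1}-X\Phi\mid T),\\
\varepsilon_0=\varepsilon(X,\varrho,\psi)\det(-X\Phi\mid\varrho^{I_F}).
\end{gathered}
\end{equation}
As functions of $\pi\boxtimes\eta$, the coefficients of these expressions belong to the complex Bernstein centre of $M$.

\begin{theorem}\label{main}
Let $V$ be any smooth $\Lambda[M]$-module.
\begin{enumerate}
\item The coefficients of $Q$, $\wQ$ and $\varepsilon_0^{\pm1}$ are integral in the sense of Section \ref{secwhit}, and so act on $V_\psi$, functorially in $V$. The operators $Q$ and $\wQ$ are invertible on $V_\psi((X))$ and on $V_\psi((X^{-1}))$, and $\varepsilon_0$ is an automorphism of $V_\psi[X^{\pm1}]$.
\item For all $v$ and $\phi$, the series $QJ(v,\phi)$ and $\wQ\wJ(v,\phi)$ are Laurent polynomials, and
\begin{equation}\label{fejs}
\wQ\,\wJ(v,\phi)=\varepsilon_0\cdot Q\,J(v,\phi).
\end{equation}
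\item For all $f$, the series $Q\lambda'(Af)$ is a Laurent polynomial, and
\begin{equation}\label{fesh}
\wQ\,\lambda(f)=\varepsilon_0\cdot Q\,\lambda'(Af).
\end{equation}
\end{enumerate}
Each of \eqref{fejs} and \eqref{fesh} characterises $\varepsilon_0$ among the $\Lambda[X^{\pm1}]$-linear endomorphisms of $V_\psi[X^{\pm1}]$ which commute with $\wQ$.
\end{theorem}

Thus the three $\varepsilon$-factors of $V$ exist and coincide. The module $V$ need not be admissible, finitely generated or of bounded depth, and $V_\psi$ may have any rank. The ring $R$ need not be Noetherian, reduced or torsion free.

For a complex generic representation, $\varepsilon_0Q/\wQ$ is the Artin $\gamma$-factor, so the theorem says that the three $\gamma$-factors agree. The three $L$-factors are equal in the setting of \eqref{rag} by \cite{Hen,KR,Jo20}. Hence \eqref{rag} is the case in which $F$ is $p$-adic, $R=\C$, $\eta=1$ and $\pi$ is irreducible. Two other cases are worth stating. Let $\ell\ne p$ be a prime, let $\mathcal W$ be obtained by adjoining $\sqrt{-1}$ to the Witt vectors of $\Fl$, and fix an embedding $\Lambda\to\mathcal W$.

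\begin{corollary}\label{cor}
Assume that we are in one of the following situations, the correspondences being unitarily normalised.
\begin{enumerate}
\item[(a)] $R=\Fl$, the representation $\pi$ is irreducible and generic, and $\rho$ is its semisimple parameter \cite{Vig}.
\item[(b)] $F$ is $p$-adic, $R$ is a Noetherian $\mathcal W$-algebra, $\rho:W_F\to\GL_r(R)$ is $\ell$-adically continuous, and $\pi$ is a co-Whittaker family attached to $\rho$ by \cite{HM18}.
\end{enumerate}
Then for every smooth $\eta:F^\times\to R^\times$ we have identities of rational functions
\[
\wJ(v,\phi)=\gamma\, J(v,\phi),\qquad \lambda(f)=\gamma\,\lambda'(Af).
\]
Here $\gamma=\varepsilon_0Q/\wQ$ is computed over $R$ from $\wedge^2\rho\otimes\eta$, with the constant $\varepsilon_0$ of \cite{Del} in case {\rm(a)} and of \cite{HM15} in case {\rm(b)}.
\end{corollary}

For complex representations the functional equation is due to Kewat--Raghunathan \cite{KR}, Matringe \cite{Mat} and Cogdell--Matringe \cite{CM}. Apart from \cite{Rag}, its constant was determined by Jo \cite{Jo23} for supercuspidal representations of level zero, and by Jiang, Liu, Sun and Tian \cite{JLST} for archimedean fields and for $p$-adic representations with cuspidal support on the torus. The complex Langlands--Shahidi and Galois factors were compared in \cite{CST,She,GL}, and we use that comparison. Functional equations in families are known for the Rankin--Selberg integrals \cite{Moss,MM} and the Asai integrals \cite{DS}, and Girsch and Kurinczuk \cite{GK} have constructed Langlands--Shahidi factors for co-Whittaker families. We know of no earlier treatment of the Jacquet--Shalika functional equation in families.

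\subsection{Plan of the paper and the main ideas}
Section \ref{secprelim} explains how identities between Whittaker functions pass from tempered representations to all smooth modules. The idea of arguing through a torsion free universal object is taken from \cite{Moss}. In Section \ref{secls} we prove that $Q$ and $\wQ$ are integral, and write the inverse of the local coefficient as an integral over alternating matrices, in the spirit of \cite{Sha02}. In Section \ref{secjs} we use Howe vectors \cite{Bar} to write the inverse of the Jacquet--Shalika factor as an integral over the Shalika group. A formula of this kind over finite fields appears in \cite{YZ}.

The heart of the paper is Section \ref{seclocal}, where the two integrals are shown to be equal. Both are Whittaker distributions on $G_r$. Where a corner minor is non-zero they descend to smaller groups, as Kloosterman integrals do in \cite{Jac}. By induction their difference is therefore supported on scalar multiples of upper unipotent matrices. A non-zero distribution with this support and the right central character would contribute arbitrarily negative powers of $X$. Since both factors are Laurent series, the difference is zero. The argument needs no globalisation and no archimedean input, and it is valid in characteristic $2$. Global results enter only in Section \ref{secproof}, through the Galois side, where we complete the proof of Theorem \ref{main}.

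\section{Preliminaries}\label{secprelim}

\subsection{Notation}
Write $r=2n$ or $r=2n+1$. Let $\mathcal O_F$, $\mathfrak p$ and $\val$ be the ring of integers, maximal ideal and valuation of $F$, and let $\mathfrak p^c$ be the largest ideal on which $\psi$ is trivial. We give $F$ the self-dual measure, and use product measures on vector spaces and unipotent groups. These measures are $\Lambda$-valued. For a $\Lambda$-valued Schwartz function $\phi$ on the space $F^n$ of row vectors, $\widehat\phi(y)=\int\phi(x)\psi(x\,{}^ty)\,dx$. The standard basis of $F^n$ is $e_1,\dots,e_n$. We often use that $\psi(x)-1$ is a unit of $\Lambda$ whenever it is non-zero.

Let $N_k\subset G_k$ be the upper unitriangular group, with the character $\psi(u)=\psi(\sum u_{i,i+1})$. Let $P_k$ be the mirabolic subgroup of matrices with last row $e_k$. Let $w_k$ be the antidiagonal permutation matrix, and let $b_k$ be the antidiagonal matrix whose $(k+1-i,i)$ entry is $(-1)^{i-1}$. Then
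\begin{equation}\label{bpsi}
\psi(b_k^{-1}\,{}^tu\,b_k)=\psi(u)^{-1}\qquad(u\in N_k).
\end{equation}
Let $\Alt_k$ be the space of alternating $k\times k$ matrices. On the invertible elements of $\Alt_{2n}$ we use the measure $d^\times Z=|\Pf Z|^{1-2n}dZ$. For integers $j\geq 1$ and $e\ge2k$ put
\[
L_k(j,e)=\{Z\in\Alt_k:\val Z_{ab}\ge j(a+b-e)\text{ for all }a,b\}.
\]
As $j\to\infty$ these lattices exhaust $\Alt_k$, and they become stable under $Z\mapsto uZ\,{}^tu$ for $u$ in any given compact subset of $N_k$.

\subsection{Whittaker functions with arbitrary coefficients}\label{secwhit}
For a smooth $\Lambda[M]$-module $V$, let $V_\psi$ be the module of $(N_r,\psi)$-coinvariants, and let $[v]$ be the image in it of $v\in V$. The functor $V\mapsto V_\psi$ is exact. We set
\[
W_v(g,t)=[(g,t)v]\,X^{\val t}\qquad(g\in G_r,\ t\in F^\times).
\]
By a \emph{tempered pair} we mean a complex representation $\pi\boxtimes\eta$ with $\pi$ irreducible and tempered and $\eta$ unitary. In that case $V_\psi\cong\C$, and for $X=q^{-s}$ we have $W_v(g,t)=W(g)\eta(t)|t|^s$ with $W$ in the Whittaker model of $\pi$.

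The letter $K$ denotes an open pro-$p$ subgroup $K_1\times K_2$ of $M$. Let $\cV_K=C_c(M/K,\Lambda)$, let $v_K$ be the characteristic function of $K$, and put $\cM_K=(\cV_K)_\psi$. Every $K$-fixed vector of a smooth module $V$ is the image of $v_K$ under a unique morphism $\cV_K\to V$.

\begin{lemma}\label{sep}
The $\Lambda$-module $\cM_K$ is free. An element of $\cM_K\otimes\C$ is zero if it is killed by every morphism from $\cV_K$ to a tempered pair.
\end{lemma}

\begin{proof}
A double coset $N_rxK$ contributes a copy of $\Lambda$ to $\cM_K$ if $\psi$ is trivial on $N_r\cap xKx^{-1}$, and contributes $0$ otherwise. Hence $\cM_K$ is free. Moreover $\cM_K\otimes\C$ is identified with the $K$-invariants in the compact induction of $\psi^{-1}$ from $N_r$ to $M$, and the maps in the statement become integration over $N_r\bs M$ against Whittaker functions. A Mellin transform removes the factor $F^\times$.

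Every irreducible generic representation of $G_r$ is induced from unramified twists of square-integrable representations, and the values of the Jacquet integrals are polynomial in the twisting parameters. So a function of compact support modulo $N_r$ which is orthogonal to the tempered Whittaker models is orthogonal to all irreducible Whittaker models. It then vanishes by \cite[Lemme 3.2]{JPSS}.
\end{proof}

Call an element $z$ of the complex Bernstein centre of $M$ \emph{integral} if it preserves $\cM_K\subset\cM_K\otimes\C$ for every $K$. The integral elements form a commutative ring $\mathfrak E$. The $\cV_K$ are projective generators of the category of smooth $\Lambda[M]$-modules, and $z$ commutes with the morphisms between them. Hence $\mathfrak E$ acts on $V_\psi$ for every $V$, functorially. By functoriality the action is $R$-linear when $V$ is an $R[M]$-module, and it commutes with extension of scalars.

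\section{The Galois and Langlands--Shahidi factors in families}\label{secls}

\subsection{The Galois factors}
Keep the notation of \eqref{defQ}, and write $T=\varrho^{I_F}\oplus T'$ with $T'=(\tau-1)T$. On $\varrho^{I_F}$ we have $\Sigma=q$. On $T'$ the relation $\Phi^{-1}\tau\Phi=\tau^q$ gives $(\tau-1)\Phi(\tau-1)^{-1}=\Phi\Sigma$. Thus $\nu:=\det(\Sigma\mid T)$ equals $q^{\dim\varrho^{I_F}}$. With $B=\det(1-X\Phi\mid T')$ we get
\begin{equation}\label{QL}
Q=\frac{B}{L(X,\varrho)},\qquad \wQ=\frac{B\det(-X\Phi\mid\varrho^{I_F})}{L(q^{-1}X^{-1},\varrho^\vee)},\qquad \gamma(X,\varrho,\psi)=\varepsilon_0\frac{Q}{\wQ}.
\end{equation}
This way of writing the $\gamma$-factor comes from \cite{HM15}. Recall that the $\gamma$-factor of a Weil--Deligne representation does not depend on its monodromy operator. By the formula for unramified twists, $\varepsilon_0$ is on each Bernstein component a fixed power of $X$ times an invertible regular function. Only finitely many components have $K$-fixed vectors.

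\begin{proposition}\label{Qint}
The polynomials $Q$ and $\wQ$ lie in $\mathfrak E[X]$. They are units of $\mathfrak E((X))$ and of $\mathfrak E((X^{-1}))$, and $\nu\in\mathfrak E^\times$.
\end{proposition}

\begin{proof}
Let $h$ be a regular function on $(\GL_r\times\GL_1)^k$ over $\Z[1/p]$, invariant under simultaneous conjugation, and let $x_1,\dots,x_k\in W_F$. Let $z$ be the element of the Bernstein centre whose value at a representation with semisimple parameter $\varphi$ is $h(\varphi(x_1),\dots,\varphi(x_k))$. We use the following result of Fargues and Scholze \cite[Theorems I.9.6, VIII.4.1 and \S IX.5]{FS}: for every $\ell\ne p$ and every isomorphism $\iota:\C\to\overline\Q_\ell$, the element $\iota(z)$ lies in the centre of the category of smooth $\Z_\ell[\iota\sqrt q][M]$-modules. For $p$-adic $F$ see also \cite{HM18,DHKM}.

Let $a$ be a matrix entry of $z$ in the standard basis of $\cV_K$. Then $\iota(a)\in\Z_\ell[\iota\sqrt q]$ for all $\ell$ and $\iota$. So $a$ is algebraic and integral away from $p$, and every prime of $\Q(\sqrt q)$ not above $p$ splits completely in $\Q(\sqrt q,a)$. Hence $a\in\Q(\sqrt q)$. As $\Lambda$ is integrally closed, $a\in\Lambda$. Thus $z\in\mathfrak E$.

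Fix $K$. The parameters of the representations with $K$-fixed vectors are trivial on one open subgroup of wild inertia. For these representations the projector $\mathsf p$ onto $T$ is the average of $\varrho$ over a fixed finite set of $p$-power cardinality. The preceding paragraph therefore applies to the coefficients of
\[
Q=\det(1-X\Phi\mathsf p),\qquad \nu\wQ=\det(1-X\Phi\Sigma\mathsf p),\qquad \det(1-\mathsf p+X\mathsf p),
\]
and to $\nu=\det(1-\mathsf p+\Sigma\mathsf p)$ and $\det(\Phi^{\pm1}\mid T)=\det(1-\mathsf p+\Phi^{\pm1}\mathsf p)$. All of them preserve $\cM_K$. Since $\prod_{i=0}^{\dim\varrho}(\nu-q^i)=0$, the element $\nu$ is a unit of $\mathfrak E$. So $Q$ and $\wQ$ are integral and have invertible constant terms. The coefficients of $\det(1-\mathsf p+X\mathsf p)$ are idempotents which split $\mathfrak E$ according to $\dim T$. On each factor, $Q$ and $\wQ$ have the invertible leading coefficient $\det(-\Phi\mid T)$.
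\end{proof}

\subsection{The local coefficient}
Let $H=\mathrm{GSpin}_{2r}(F)$ be the even Clifford group of the split quadratic space with hyperbolic basis $\ve_{\pm1},\dots,\ve_{\pm r}$. It acts on that space and on the spinor module. The latter is the exterior algebra on $\xi_1,\dots,\xi_r$, where $\ve_{-i}$ acts by multiplication by $\xi_i$ and $\ve_i$ by $\partial/\partial\xi_i$.

Let $P$ be the stabiliser of $\langle\ve_1,\dots,\ve_r\rangle$. We identify its Levi subgroup with $M$: the element $(g,t)$ acts by $g$ on this subspace and by $t$ on the spinor $1$. Its unipotent radical $U$ consists of the elements
\[
\bu(Z)=\prod_{i<j}(1+Z_{ij}\ve_i\ve_j),\quad Z\in\Alt_r,\qquad \bu(Z):\ve_{-j}\mapsto\ve_{-j}+\sum_iZ_{ij}\ve_i.
\]
Exchanging $\ve_i$ and $\ve_{-i}$ gives the elements $\bar\bu(Z)$ of the opposite group $\overline U$. We pin $H$ by the simple root vectors $\ve_i\ve_{-(i+1)}$ for $i<r$ and $\ve_{r-1}\ve_r$. This extends $\psi$ to a generic character of $N_H=N_rU$.

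Let $w=w_Hw_M$ be the product of the longest Weyl elements, and let $w'=w^{-1}$. Let $\dot w,\dot w'$ be their Tits representatives, simple reflections being represented by $\sm{0}{1}{-1}{0}$. Let $P'=M'U'$ be the standard parabolic subgroup with $M'=\dot wM\dot w^{-1}$. Conjugation by $\dot w$ or $\dot w'^{-1}$ carries the pinning of $M$ to that of $M'$.

For a smooth $\Lambda[M]$-module $E$ and $f$ in the normalised induction $\Ind_P^HE$, put
\[
\lambda(f)=\int_L[f(\dot w^{-1}u)]\,\psi(u)^{-1}du\in E_\psi.
\]
Here $L$ is a large compact open subgroup of $U'$ normalised by a large compact open subgroup of $N_H\cap M'$. The value does not depend on $L$, and $\lambda$ identifies the $(N_H,\psi)$-coinvariants of $\Ind_P^HE$ with $E_\psi$ \cite[\S\S1--2]{CS}. The usual proof applies to every $E$. On each Bruhat cell other than the open one, a simple root group acts trivially on a fibre, so that cell has no coinvariants. Hence the $\psi$-average of $f$ over a large compact open subgroup of $N_H$ is supported in the open cell, and the integral over $L$ does not distinguish $f$ from this average. We define $\lambda'$ on modules induced from $P'$ in the same way, using $\dot w'$ and $L\subset U$.

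Take $E=V[X^{\pm1}]$, with the action of $(g,t)$ multiplied by $X^{\val t}$, and set
\[
Af(x)=\int_{U'}f(\dot w^{-1}ux)\,du.
\]
If $(g,t)$ is the Levi part of $\bar u\in\overline U$ in the Iwasawa decomposition, then $|t|^{-1}$ is the norm of the spinor $\bar u^{-1}\cdot1$. This is a proper function of $\bar u$, and it is at least $1$. So $Af$ is a well defined section induced from $P'$, with values in $V((X))$. As $\lambda'\circ A$ is $(N_H,\psi)$-equivariant, there is a unique map
\[
\Gamma_{Sh}:V_\psi[X^{\pm1}]\to V_\psi((X))\qquad\text{with}\qquad\lambda'(Af)=\Gamma_{Sh}\lambda(f).
\]
It is functorial in $V$. We write $\Gamma_{Sh}(v)$ for $\Gamma_{Sh}[v]$.

For complex generic $\pi\boxtimes\eta$, the series $\Gamma_{Sh}$ is the expansion at $X=0$ of the inverse of Shahidi's local coefficient, and the local coefficient is $\gamma_{Sh}(s,\pi,\wedge^2\otimes\eta,\psi)$ \cite{Sha90}. Our conventions are those which give Tate's factor with respect to $\psi$ in rank one. This factor equals the Artin factor, by \cite{CST,She} for $p$-adic $F$ and by \cite{GL} in positive characteristic. In view of \eqref{QL} we record their result as follows.

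\begin{theorem}\label{cst}
For every tempered pair, $\varepsilon_0Q\,\Gamma_{Sh}=\wQ$.
\end{theorem}

We next compute $\Gamma_{Sh}$. Write $b=b_{2n}$.

\begin{proposition}\label{shker}
Let $v\in V$ and $e\ge2r$, and let $j$ be large. If $r=2n$, then
\[
\Gamma_{Sh}(v)=\int_{L_{2n}(j,e)}W_v(Zb,\Pf Z)\,\psi(-(Zb)_{2n,2})\,d^\times Z.
\]
If $r=2n+1$, then for certain lattices $\mathcal Y_j$ exhausting $F^{2n}$,
\[
\Gamma_{Sh}(v)=\int_{L_{2n}(j,e)}\int_{\mathcal Y_j}W_v\left(\begin{pmatrix}0&-Zb\\1&y\end{pmatrix},\Pf Z\right)\psi(-y_1)\,|\Pf Z|^{-1}dy\,d^\times Z.
\]
\end{proposition}

\begin{proof}
Let $C\subset U'$ be a small compact open subgroup. Let $f$ be supported on $P\dot w^{-1}C$ and equal to $\vol(C)^{-1}v$ on $\dot w^{-1}C$. Then $\lambda(f)=[v]$. With $L=\bu(L_r(j,e))$ we obtain
\begin{equation}\label{sh1}
\Gamma_{Sh}(v)=\int_L\int_{\overline U}[f(\bar u\zeta u)]\,\psi(u)^{-1}d\bar u\,du,\qquad\zeta=\dot w^{-1}\dot w'^{-1}.
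\end{equation}
The torus element $\zeta$ satisfies $\zeta^2=1$. It preserves the pinning of $M$, so it is central in $M$. The integrand vanishes unless $\bar u$ lies in the open cell, that is, unless the upper left $2n\times2n$ block of its matrix is invertible.

We need some values of $\dot w'^{-1}$. The simple root vectors act by matrices with entries $0$ and $1$ in the bases
\[
\{\ve_i,\ (-1)^{r-i}\ve_{-i}\}\qquad\text{and}\qquad\{(-1)^{i_1+\dots+i_k}\xi_{i_1}\cdots\xi_{i_k}:i_1<\dots<i_k\}
\]
of the vector and spinor modules, whose weights are minuscule. The element $\dot w'^{-1}$ is a product of elements $\sm{0}{-1}{1}{0}$ along a reduced word for $w$, and the positive roots made negative by $w$ are those of $U$. So if a weight $\mu$ is non-negative on the coroots of $U$, then $\dot w'^{-1}$ takes the basis vector of weight $\mu$ to the basis vector of weight $w\mu$. Therefore
\[
\dot w'^{-1}\cdot1=(-1)^n\xi_1\cdots\xi_{2n},\qquad\dot w'^{-1}\ve_i=(-1)^{i-1}\ve_{-(r+1-i)},
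\]
except that $\dot w'^{-1}\ve_1=\ve_r$ when $r$ is odd.

Regard an invertible $Z\in\Alt_{2n}$ as the upper left block of an element of $\Alt_r$, the other entries being zero. The constant term of $\bu(Z)\xi_1\cdots\xi_{2n}$ is $(-1)^n\Pf Z$. It follows that
\[
\bu(Z)\dot w'^{-1}\in\bar\bu(Z^{-1})\,(a(Z),\Pf Z)\,U,\qquad a(Z)=\begin{cases}Zb&\text{if }r=2n,\\ \sm{0}{-Zb}{1}{0}&\text{if }r=2n+1.\end{cases}
\]
Since $\dot w'^{-1}=\dot w\zeta$, this can be rewritten, for a fixed sign, as
\begin{equation}\label{sh2}
\bar\bu(\pm Z^{-1})\,\zeta\in U\,(a(Z),\Pf Z)\,\dot w^{-1}\bu(-Z).
\end{equation}
We also have $d(Z^{-1})=|\Pf Z|^{2-4n}dZ$ and $\delta_P^{1/2}(a(Z),\Pf Z)=|\Pf Z|^{r-1}$. For $r=2n$, insert \eqref{sh2} in \eqref{sh1} and integrate over $u\in\bu(Z)C$. This gives the first formula, because $Z_{2n-1,2n}=(Zb)_{2n,2}$.

Let $r=2n+1$. Then $U=U_0U_+$ and $U'=U_0U_-$. Here $U_0=\bu(\Alt_{2n})$, the group $U_+\subset M'$ corresponds to the last row and column of $\Alt_r$, and $U_-\subset M$ is the last column of $N_r$. Take $C=C_0C_-$ accordingly. Each $\bar u$ in the open cell is uniquely $u_-^{-1}\bar\bu(\pm Z^{-1})u_-$ with $u_-\in U_-$, and this change of variables contributes the further Jacobian $|\Pf Z|^{-2}$. Write $u_-uu_-^{-1}=u_0u_+$. By \eqref{sh2},
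\[
[f(\bar u\zeta u)]=\psi(u_-)^{-1}\bigl[f\bigl((a(Z),\Pf Z)\cdot\dot w^{-1}u_+\dot w\cdot\dot w^{-1}\bu(-Z)u_0u_-\bigr)\bigr].
\]
This vanishes unless $u_-\in C_-$ and $u_0\in\bu(Z)C_0$. The group $C_-$ normalises $L$, so we may take $u_0u_+\in L$ as the variable in place of $u$. The character $\psi$ is trivial on $U_0C_-$, and integration over $u_0$ and $u_-$ cancels $\vol(C)^{-1}$. Finally, $u_+\mapsto\dot w^{-1}u_+\dot w$ maps $U_+$ onto the first row of $N_r$, preserving $\psi$ and the measure. The total power of $|\Pf Z|$ is $(2-4n)+2n-2=-2n$, as claimed.
\end{proof}

\section{The Jacquet--Shalika integrals}\label{secjs}

\subsection{The local integrals}
For $g\in G_n$ and an $n\times n$ matrix $Y$, let $h(g,Y)\in G_{2n}$ be the matrix whose $(i,j)$-th $2\times2$ block is $\sm{g_{ij}}{Y_{ij}}{0}{g_{ij}}$. These matrices form the Shalika group $S=S_n$, which is the centraliser of $h(I_n,I_n)$. In what follows $h$ always stands for $h(g,Y)$. We put
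\[
\Theta(h)=\psi(\tr Yg^{-1}),\qquad d(h)=\det(w_ng),\qquad dh=|\det g|^{-2n}\prod dg_{ij}\,dY_{ij}.
\]
On $N_S=N_{2n}\cap S$ we have $\Theta=\psi$. If $r=2n$, define
\begin{align*}
J(v,\phi)&=\int_{N_S\bs S}W_v(h,\det g)\,\Theta(h)^{-1}\phi(e_ng)\,dh,\\
\wJ(v,\phi)&=\int_{N_S\bs S}W_v(h,d(h))\,\Theta(h)^{-1}\widehat\phi(e_1\,{}^tg^{-1})\,|\det g|^{-1}dh.
\end{align*}
If $r=2n+1$, let $\beta=\sm{0}{1}{I_{2n}}{0}$. For $x,y\in F^n$ let $\bar u(x)=1+\sum x_iE_{r,2i}$ and $u(y)=1+\sum y_iE_{2i-1,r}$, where the $E_{ij}$ are the matrix units. Define
\begin{align*}
J_0(v)&=\int_{N_S\bs S}W_v(\diag(h,1),\det g)\,\Theta(h)^{-1}|\det g|^{-1}dh,\\
\wJ_0(v)&=\int_{N_S\bs S}W_v(\diag(1,h)\beta,(-1)^nd(h))\,\Theta(h)^{-1}dh,
\end{align*}
and
\[
J(v,\phi)=\int_{F^n}J_0(\bar u(x)v)\phi(x)\,dx,\qquad\wJ(v,\phi)=\int_{F^n}\wJ_0(u(y)v)\widehat\phi(y)\,dy.
\]
Over $\C$, and after translating $v$ by the interlacing permutation, $J$ is the integral of \cite{JS,CM}. The substitution $g\mapsto w_n{}^tg^{-1}$ shows that $\wJ$ is $\eta(-1)^{rn}$ times the usual dual integral at $1-s$, normalised as in \cite[Theorem 1.1]{JLST}. The same sign occurs in the functional equation there.

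\begin{lemma}\label{conv}
The integrals define elements $J(v,\phi)\in V_\psi((X))$ and $\wJ(v,\phi)\in V_\psi((X^{-1}))$, each coefficient being a finite sum. For a tempered pair, the first converges absolutely for $0<|X|<1$ and the second for $|X|>q^{-1}$.
\end{lemma}

\begin{proof}
We follow \cite{JS}. Modulo $N_S$ on the left and $S\cap\GL_{2n}(\mathcal O_F)$ on the right, an element of $S$ has the form $a\,h(I_n,Y)$, with $a=\diag(a_1,a_1,\dots,a_n,a_n)$ and $Y$ strictly lower triangular. Let $\diag(t_i)$ be the torus part of $h(I_n,Y)$ in the Iwasawa decomposition. Then $|t_i\cdots t_{2n}|$ is the largest absolute value of a maximal minor of the rows $i,\dots,2n$. Row $2i$ and column $2i-1$ are standard basis vectors, so $|t_{2i}|\le1\le|t_{2i-1}|$.

On the support of a smooth Whittaker function the simple roots are bounded above. Hence $|t_{2i-1}/t_{2i}|$ is bounded, and all $t_i^{\pm1}$ are bounded. Up to sign $Y_{ij}$ is one of the minors above, so $Y$ is bounded, and so are the $|a_i/a_{i+1}|$. In $J$, the function $\phi$ or the last simple root bounds $|a_n|$, and hence all $|a_i|$, from above. In $\wJ$, the function $\widehat\phi$ or the first simple root bounds all $|a_i|$ from below. This proves the first assertion.

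A tempered Whittaker function is bounded on the torus by the square root of the modulus character of the Borel subgroup, times a polynomial in the valuations (see \cite{LM}). The measure on $N_S\bs S$ contributes $\prod_{i<j}|a_i/a_j|^{-2}$. Up to such a polynomial, the integrands are thus bounded by $\prod|a_i|^{\mathrm{Re}\,s}$ and $\prod|a_i|^{\mathrm{Re}\,s-1}$ respectively.
\end{proof}

\subsection{Proportionality for tempered pairs}
We need the next statement with a twist and in every characteristic, so we include a proof. It uses the mirabolic filtration, as do \cite{Mat,CM}.

\begin{lemma}\label{uniq}
For a tempered pair and all but finitely many $X$ with $q^{-1}<|X|<1$, the bilinear forms $J$ and $\wJ$ are linearly dependent.
\end{lemma}

\begin{proof}
Define subgroups $A_k\subset P_k$ by $A_1=\{1\}$, $A_{2i}=S_i\cap P_{2i}$ and
\[
A_{2i+1}=\{\diag(h,1)u(y):h\in S_i,\ y\in F^i\}.
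\]
Let $\Theta_s$ be the character $\Theta(h)\eta(\det g)^{-1}|\det g|^{-s}$ of any of these groups. We claim that for a representation $E$ of $P_k$ of finite length, and all but finitely many $q^{-s}$,
\begin{equation}\label{mir}
\dim\Hom_{A_k}(E,\Theta_s)\le\dim E_{N_k,\psi}.
\end{equation}
This is clear for $k=1$. Let $k>1$, and let $U_k$ be the unipotent radical of $P_k$. By \cite[\S5]{BZ}, $E$ is the space of compactly supported sections of an equivariant sheaf on the dual group $F^{k-1}$ of $U_k$. The fibres at $0$ and $e_{k-1}$ are $E_{U_k}$ and $E_{U_k,\psi}$, which have finite length over $G_{k-1}$ and $P_{k-1}$ respectively. A functional as in \eqref{mir} is supported on the characters which agree with $\Theta_s$ on $A_k\cap U_k$.

If $k$ is even, these are the vectors whose odd coordinates are those of $e_{k-1}$. They form one $A_k$-orbit. If $k$ is odd, they are the vectors whose odd coordinates vanish. These form the orbit of $e_{k-1}$ together with $0$. The scalar matrices of $G_{k-1}$ show that the point $0$ contributes for only finitely many $q^{-s}$. In both cases the stabiliser of $e_{k-1}$ maps onto $A_{k-1}$ modulo $U_k$. On this stabiliser, $\Theta_s$ is the product of the character $\Theta_s$ of $A_{k-1}$ and of $\psi$ applied to the $(k-1,k)$ entry. Frobenius reciprocity now embeds the space in \eqref{mir} in $\Hom_{A_{k-1}}(E_{U_k,\psi},\Theta_{s+s_k})$, where the real number $s_k$ comes from modulus characters. The claim follows by induction. For $E=\pi|_{P_r}$ the bound is $1$.

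If $r=2n$, both $J$ and $\wJ$ are $(S,\Theta_s)$-equivariant forms on $\pi\otimes C_c^\infty(F^n)$. For almost all $q^{-s}$ the central character excludes forms supported at $0\in F^n$. The open orbit has stabiliser $A_{2n}$, so \eqref{mir} applies.

Let $r=2n+1$. The form $J_0$ is $(A_r,\Theta_{s-1})$-equivariant. The form $\wJ_0$ is $(S,\Theta_s)$-equivariant, and it is invariant under the $\bar u(x)$ because $\beta\bar u(x)\beta^{-1}$ lies in the kernel of $\psi$ on $N_r$. From $u(y)\bar u(x)=\diag(h(I_n,{}^tyx),1)\,\bar u(x)u(y)$ we get
\[
\wJ_0(u(y)\bar u(x)v)=\psi(x\,{}^ty)\,\wJ_0(u(y)v).
\]
So $y\mapsto\wJ_0(u(y)v)$ has compact support. Its integral $\wJ_1(v)$ is $(A_r,\Theta_{s-1})$-equivariant, and $\wJ(v,\phi)=\int\wJ_1(\bar u(x)v)\phi(x)\,dx$. Now apply \eqref{mir} to $J_0$ and $\wJ_1$.
\end{proof}

\subsection{Howe vectors}
For a large integer $m$ and $i\in\Z$, let $\mathfrak a_i=\mathfrak p^{m+(2m-c)i}$ and $\mu_i=\vol(\mathfrak a_i)$. The lattices $\mathfrak a_i$ and $\mathfrak a_{-1-i}$ are dual, so $\mu_i\mu_{-1-i}=1$. The group
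\[
K_k(m)=\{x\in G_k:x_{ij}-\delta_{ij}\in\mathfrak a_{i-j}\text{ for all }i,j\}
\]
is a diagonal conjugate of a principal congruence subgroup, and $\psi_m(x)=\psi(\sum x_{i,i+1})$ is a character of it. Put $N_k(m)=N_k\cap K_k(m)$, $S(m)=S\cap K_{2n}(m)$ and $N_S(m)=N_S\cap K_{2n}(m)$. On $S(m)$ we have $\Theta=\psi_m$, as one sees from $h=h(I_n,Yg^{-1})h(g,0)$. Define
\[
v_m=\frac1{\kappa_m}\int_{N_r(m)}\psi(u)^{-1}uv\,du,\qquad
\kappa_m=\begin{cases}\vol N_S(m)&\text{if }r=2n,\\ \mu_{-2}\mu_{-4}\cdots\mu_{-2n}\vol N_S(m)&\text{if }r=2n+1.\end{cases}
\]
For a lattice $\fc\subset F^n$ with dual lattice $\fc^\perp$, we take the test data
\begin{align*}
v'_m&=(1,\det w_n)\,v_m,&\phi_\fc(x)&=\psi(-x_1)1_{\fc^\perp}(x)&&\text{if }r=2n,\\
v'_m&=(\beta^{-1},\det(-w_n))\,v_m,&\phi_\fc(x)&=1_{\fc^\perp}(x)&&\text{if }r=2n+1.
\end{align*}

\begin{proposition}\label{howe}
Let $v\in V^K$. If $m$ is large in terms of $K$, and $\fc$ is small in terms of $m$, then $\wJ(v'_m,\phi_\fc)=[v]$.
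\end{proposition}

\begin{proof}
The lower triangular part of $K_r(m)$ fixes $v$. By the Iwahori factorisation, $v_m$ transforms under $K_r(m)$ by $\psi_m$. Also $[v_m]=\kappa_m^{-1}\vol(N_r(m))[v]$. We make three observations.

(i) If $x\in G_r$ has first column ${}^te_1$ and $[xv_m]\ne0$, then $x\in N_rK_r(m)$. Indeed, we may assume that $x=\diag(1,x')$. Equivariance under the first row of $N_r(m)$ forces the first column of $x'^{-1}$ to be the first column of an element $k\in K_{r-1}(m)$. Then $x'k$ has first column ${}^te_1$, and we repeat the argument in $G_{r-1}$.

(ii) We have $S\cap N_{2n}K_{2n}(m)=N_SS(m)$. To see this, factor an element of the left side as block upper unipotent, times block diagonal, times block lower unipotent, with $2\times2$ blocks. The last factor lies in $K_{2n}(m)$. By uniqueness all three factors commute with $h(I_n,I_n)$, so they lie in $S$. The diagonal blocks are then $\sm{a}{*}{0}{a}$ with $a\in1+\mathfrak a_0$.

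(iii) Counting matrix entries gives
\begin{align*}
\frac{\vol N_{2n}(m)}{\vol N_S(m)}\cdot\frac{\vol S(m)}{\vol N_S(m)}
&=\prod_{i=1}^{n-1}(\mu_{-2i}\mu_{1-2i})^{n-i}\cdot\mu_0^n\prod_{i=1}^{n-1}(\mu_{2i}\mu_{2i-1})^{n-i}\\
&=\mu_0\mu_2\cdots\mu_{2n-2}.
\end{align*}

Let $r=2n$, so that $\widehat{\phi_\fc}=\vol(\fc)^{-1}1_{e_1+\fc}$. If $e_1{}^tg^{-1}\in e_1+\fc$, then some element of $hS(m)$ has first column ${}^te_1$. By (i) and (ii) the integrand of $\wJ(v'_m,\phi_\fc)$ is supported on $N_SS(m)$. On $S(m)$ it equals $\widehat{\phi_\fc}(e_1{}^tg^{-1})[v_m]$. The mean value of $\widehat{\phi_\fc}(e_1{}^tg^{-1})$ on $S(m)$ is $(\mu_0\mu_2\cdots\mu_{2n-2})^{-1}$, so (iii) gives the result.

Let $r=2n+1$, so that $\widehat{\phi_\fc}=\vol(\fc)^{-1}1_\fc$. For small $\fc$, (i) and (ii) give
\[
\wJ(v'_m,\phi_\fc)=\wJ_0(v'_m)=\frac{\vol S(m)}{\vol N_S(m)}\,[v_m].
\]
Now $\vol N_r(m)=\mu_{-1}\mu_{-2}\cdots\mu_{-2n}\vol N_{2n}(m)$. The factors of even index cancel those in $\kappa_m$, and the factors of odd index cancel the right side of (iii).
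\end{proof}

\begin{corollary}\label{gjs}
For $m$ and $\fc$ as in Proposition \ref{howe}, the series
\[
\Gamma_{JS}(v):=J(v'_m,\phi_\fc)\in V_\psi((X))
\]
does not depend on $m$ or $\fc$. For a tempered pair, $\Gamma_{JS}(v)=\Gamma_{JS}\cdot[v]$ for a scalar series $\Gamma_{JS}$ which converges for $0<|X|<1$, and $J=\Gamma_{JS}\wJ$ on the annulus $q^{-1}<|X|<1$.
\end{corollary}

\begin{proof}
For a tempered pair, Proposition \ref{howe} shows that $\wJ\ne0$ at every point of the annulus. By Lemma \ref{uniq}, $J$ is a multiple of $\wJ$ at almost every point, and the test data compute the multiple. This proves all the assertions for tempered pairs. The independence of $m$ and $\fc$ then follows for $v_K$ from Lemma \ref{sep}, and for every $v$ by functoriality.
\end{proof}

\section{The equality of the $\gamma$-factors by local methods}\label{seclocal}

\begin{theorem}\label{local}
For every smooth $\Lambda[M]$-module $V$ and every $v\in V$,
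\[
\Gamma_{JS}(v)=\Gamma_{Sh}(v).
\]
\end{theorem}

Let $\cC_r$ be the space of smooth complex functions $W$ on $G_r$ with $W(ux)=\psi(u)W(x)$ for $u\in N_r$ and with compact support modulo $N_r$. Fix a complex character $\eta$ of $F^\times$ and take $V=\cC_r\boxtimes\eta$. Evaluation at the identity is a linear form on $V_\psi$. For $*=JS$ or $Sh$, let $\langle\Gamma_*,W\rangle$ be the result of applying it to $\Gamma_*(W)$. The coefficient of $X^i$ involves only the values of $W$ on $\{\val\det=2i\}$, so $\langle\Gamma_*,W\rangle$ is a Laurent polynomial.

Suppose first that $r=2n$. For $W\in\cC_{2n}$ put
\begin{align*}
D_{JS}(W)&=\int_{N_S\bs S}W_m(h)\,\Theta(h)^{-1}\eta(d(h))\,dh&&(m\gg0),\\
D_{Sh}(W)&=\int_{L_{2n}(j,e)}W(Zb)\,\eta(\Pf Z)\,d^\times Z&&(e\ge4n,\ j\gg0).
\end{align*}
To see that these are well defined, let $\omega(x)=\psi(-x_{2n,2})$. Multiplication by $\omega$ is a bijection of $\cC_{2n}$. For $h\in S$ and $u\in N_{2n}$ we have $\omega(hu)=\omega(h)=\psi(-g_{n1})$, because $h_{2n,1}=0$. For small $\fc$ the cut-off $1_{\fc^\perp}(e_ng)$ equals $1$ on the support of $W_m$. Proposition \ref{shker} and Corollary \ref{gjs} therefore show that the integrals stabilise, that the second is independent of $e$, and that
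\begin{equation}\label{DG}
D_*(\omega W)=\langle\Gamma_*,W\rangle\big|_{X=1}.
\end{equation}
Under right translation by $u\in N_{2n}$ and by a scalar matrix $z$,
\begin{equation}\label{equi}
D_*(uW)=\psi(u)D_*(W),\qquad D_*(zW)=\eta(z)^{-n}D_*(W).
\end{equation}
For $D_{JS}$ this holds because $u\in N_{2n}(m)$ for large $m$, and $z\in S$. For $D_{Sh}$ the first relation follows from \eqref{bpsi} and the invariance of the lattices. The second follows on rescaling $Z$, since the proof of Proposition \ref{shker} applies equally to the lattices $zL_{2n}(j,e)$.

\begin{proposition}\label{key}
For every $n\ge1$ and every $\eta$, we have $D_{JS}=D_{Sh}$.
\end{proposition}

\begin{proof}
For $n=1$ both sides are $\int W(zI_2)\eta(z)|z|^{-1}dz$. Let $n\ge2$, assume the result for smaller $n$, and put $D=D_{JS}-D_{Sh}$. For $0<k<2n$ let $\Omega_k\subset G_{2n}$ be the open set where the lower left $k\times k$ minor is non-zero. It is stable under $N_{2n}\times N_{2n}$.

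\emph{Step 1: $D$ vanishes on $\Omega_k$ for odd $k$.} The lower left $k\times k$ block of an element of $S$ has $(k+1)/2$ rows supported in $(k-1)/2$ columns, so it is singular. The corresponding minor of $Zb$ is, up to sign, the determinant of an alternating matrix of odd size. Hence both distributions vanish on $\Omega_k$.

\emph{Step 2: $D$ vanishes on $\Omega_k$ for even $k$.} Write $k=2n_1$ and $n=n_1+n_2$. Let $U_1$ and $U_2$ be the upper block unipotent groups of types $(2n_1,2n_2)$ and $(2n_2,2n_1)$. An element of $\Omega_k$ is uniquely of the form
\begin{equation}\label{cell}
x=u_2\begin{pmatrix}0&x_2\\x_1&0\end{pmatrix}u_1,\qquad u_i\in U_i,\quad x_i\in G_{2n_i}.
\end{equation}
The elements of $\cC_{2n}$ supported in $\Omega_k$ are spanned by the functions
\[
W(x)=\psi(u_2)\,|\det x_1|^{-n_2}|\det x_2|^{n_1}\,W^1(x_1)W^2(x_2)\,\varphi(u_1),
\]
with $W^i\in\cC_{2n_i}$ and $\varphi\in C_c^\infty(U_1)$. Let $I(\varphi)=\int\varphi(u)\psi(u)^{-1}du$. By induction it suffices to prove, for both values of $*$, that
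\begin{equation}\label{desc}
D_*(W)=I(\varphi)\,D_*(W^1)\,D_*(W^2).
\end{equation}

Consider $D_{JS}$. Take $m$ so large that $U_1(m)=U_1\cap K_{2n}(m)$ contains the support of $\varphi$. We have $N_{2n}(m)=(N_{2n_1}(m)\times N_{2n_2}(m))\,U_1(m)$, and $N_S(m)$ factors in the same way. So $W_m$ has the same shape as $W$, with $W^1$, $W^2$ and $\varphi$ replaced by
\[
W^1_m,\qquad W^2_m,\qquad\frac{I(\varphi)}{\vol(U_1(m)\cap S)}\,\psi\,1_{U_1(m)}.
\]
By the uniqueness in \eqref{cell}, $x$ lies in $S$ exactly when $u_i\in S$ and $x_i\in S_{n_i}$ for $i=1,2$. In that case $\psi(u_i)=1$, $\Theta(x)=\Theta(x_1)\Theta(x_2)$ and $d(x)=d(x_1)d(x_2)$. The Jacobian of \eqref{cell} for the additive measures on $S$ is $|\det x_1|^{2n_2}$, so the Haar measures satisfy
\[
dx=|\det x_1|^{n_2}|\det x_2|^{-n_1}\,du_2\,dx_1\,dx_2\,du_1.
\]
Integrating over $N_S\bs(S\cap\Omega_k)$ gives \eqref{desc}.

Consider $D_{Sh}$. We have $Zb\in\Omega_k$ exactly when $Z=u_2\diag(Z_2,Z_1)\,{}^tu_2$ with $u_2\in U_2$ and invertible $Z_i\in\Alt_{2n_i}$. Then $\Pf Z=\Pf Z_1\Pf Z_2$, and the coordinates \eqref{cell} of $Zb$ are $u_2$, $x_i=Z_ib_{2n_i}$ and $u_1=b^{-1}\,{}^tu_2\,b$. By \eqref{bpsi}, $\psi(u_2)=\psi(u_1)^{-1}$. The additive Jacobian is again $|\det x_1|^{2n_2}$, so
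\[
d^\times Z=|\det x_1|^{n_2}|\det x_2|^{-n_1}\,d^\times Z_1\,d^\times Z_2\,du_1.
\]
As $u_1$ stays in the support of $\varphi$, for large $j$ the condition $Z\in L_{2n}(j,e)$ is equivalent to $Z_2\in L_{2n_2}(j,e)$ and $Z_1\in L_{2n_1}(j,e-4n_2)$. Since $e-4n_2\ge4n_1$, this gives \eqref{desc}.

\emph{Step 3: $D$ is supported on $F^\times N_{2n}$.} By \eqref{equi}, $D$ defines a distribution on $G_{2n}$ which is equivariant under $N_{2n}\times N_{2n}$. It is well known that a double coset can carry such a distribution only if it contains a block antidiagonal matrix with scalar blocks. A matrix of this form with at least two blocks lies in some $\Omega_k$. So no double coset outside $F^\times N_{2n}\cup\bigcup_k\Omega_k$ carries one, and the assertion follows from Steps 1 and 2 and \cite[Theorem 6.9]{BZ}.

\emph{Step 4: $D=0$.} Since $n\ge2$, the function $\omega$ equals $1$ on $F^\times N_{2n}$. Hence $D(W)=D(\omega W)$ for all $W$. Choose $K=K_1\times K_2$ with $\eta$ trivial on $K_2$. Both $\Gamma_{JS}(v_K)$ and $\Gamma_{Sh}(v_K)$ lie in $\cM_K((X))$. So there is an integer $i_0$, depending only on $K$, such that $\langle\Gamma_*,W\rangle$ has no term of degree less than $i_0$ for any $K_1$-invariant $W$. By \eqref{DG}, $D(W)=0$ whenever $W$ is $K_1$-invariant and supported on $\{\val\det<2i_0\}$. Every $K_1$-invariant $W\in\cC_{2n}$ has a central translate with this property. The second relation in \eqref{equi} now gives $D(W)=0$.
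\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
We first show that $\langle\Gamma_{JS},W\rangle$ and $\langle\Gamma_{Sh},W\rangle$ agree at $X=1$, for all $W\in\cC_r$ and all $\eta$. For even $r$ this follows from \eqref{DG} and Proposition \ref{key}.

Let $r=2n+1$. The function $(x,y)\mapsto W\sm{0}{x}{1}{y}$ has compact support on $(N_{2n}\bs G_{2n})\times F^{2n}$, so
\[
W^\flat(x)=|\det x|^{-1/2}\int_{F^{2n}}W\begin{pmatrix}0&x\\1&y\end{pmatrix}\psi(-y_1)\,dy
\]
belongs to $\cC_{2n}$. Replacing $Z$ by $-Z$ in Proposition \ref{shker} shows that $\langle\Gamma_{Sh},W\rangle$ takes the value $\eta(-1)^nD_{Sh}(W^\flat)$ at $X=1$.

On the other side, $\diag(h,1)\bar u(x)\beta^{-1}=\sm{0}{h}{1}{x'}$ with $x'=(0,x_1,\dots,0,x_n)$. Take $m$ so large that the support in $y$ lies in $\mathcal Y=\mathfrak a_{-1}\times\dots\times\mathfrak a_{-2n}$. This lattice is stable under $N_{2n}(m)$. Integrating first over the first row of $N_r(m)$, we find
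\[
|\det g|^{-1}W_m\begin{pmatrix}0&h\\1&x'\end{pmatrix}=\frac{1_{\mathcal Y}(x')}{\mu_{-2}\mu_{-4}\cdots\mu_{-2n}}\,(W^\flat)_m(h).
\]
For small $\fc$, the fraction has integral $1$ against $\phi_\fc(x)\,dx$. So $\langle\Gamma_{JS},W\rangle$ takes the value $\eta(-1)^nD_{JS}(W^\flat)$ at $X=1$, and Proposition \ref{key} applies again.

Twisting $\eta$ by unramified characters gives $\langle\Gamma_{JS},W\rangle=\langle\Gamma_{Sh},W\rangle$ identically in $X$. As in Lemma \ref{sep}, regard a coefficient of $\Gamma_{JS}(v_K)-\Gamma_{Sh}(v_K)$ as a function on $M$ of compact support modulo $N_r$. It is orthogonal to every $W\otimes\eta$, so it is zero. The theorem follows by functoriality.
\end{proof}

\begin{remark}
Neither Proposition \ref{Qint} nor Theorem \ref{cst} has been used so far. Together with Proposition \ref{howe} and the functional equation of \cite{Mat,CM}, Theorem \ref{local} gives a local proof of the equality $\gamma_{JS}=\gamma_{Sh}$ underlying \eqref{rag}.
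\end{remark}

\section{The equality of the $\varepsilon$-factors for arbitrary coefficients}\label{secproof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $v\in\cV_K$. Theorem \ref{cst} and Lemma \ref{sep}, applied to each coefficient, give
\begin{equation}\label{univ}
\varepsilon_0^{-1}[v]=\wQ^{-1}Q\,\Gamma_{Sh}(v)\quad\text{in }(\cM_K\otimes\C)((X)).
\end{equation}
By Proposition \ref{Qint} the right side lies in $\cM_K((X))$. So the coefficients of $\varepsilon_0^{-1}$ are integral.

The automorphism $(g,t)\mapsto(b_r^{-1}\,{}^tg^{-1}b_r,\,t^{-1})$ of $M$ preserves $(N_r,\psi)$ by \eqref{bpsi}, and hence it preserves $\mathfrak E$. By the theorem of Gelfand and Kazhdan it takes each irreducible complex representation to its contragredient. Moreover,
\[
\varepsilon_0(X,\varrho)\,\varepsilon_0(q^{-1}X^{-1},\varrho^\vee)=\det\varrho(-1)\,\nu^{-1},
\]
and $\det\varrho(-1)$ is the action of the central element $((-1)^{r-1},(-1)^{r(r-1)/2})$ of $M$. Therefore the coefficients of $\varepsilon_0$ are integral too. Only finitely many coefficients of $\varepsilon_0^{\pm1}$ are non-zero on each $\cM_K$. With Proposition \ref{Qint}, this proves (1). By functoriality \eqref{univ} now holds in every $V$, and this is (3).

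For a tempered pair, Corollary \ref{gjs} and Theorems \ref{local} and \ref{cst} give
\[
\varepsilon_0QJ=\varepsilon_0Q\,\Gamma_{Sh}\wJ=\wQ\wJ\qquad\text{for }q^{-1}<|X|<1.
\]
The Laurent expansion on an annulus is unique, so \eqref{fejs} holds coefficient by coefficient. By Lemma \ref{sep} it holds for $v=v_K$. There its right side lies in $\cM_K((X))$ and its left side in $\cM_K((X^{-1}))$, so both sides are Laurent polynomials. The same is then true of $QJ(v_K,\phi)$. Functoriality gives (2).

Finally, let $\varepsilon'$ commute with $\wQ$ and satisfy one of the two equations. Every $[v]$ is a value of $\wJ$, by Proposition \ref{howe}, and is also a value of $\lambda$. So $\wQ[v]=\varepsilon'\varepsilon_0^{-1}\wQ[v]=\wQ\varepsilon'\varepsilon_0^{-1}[v]$. As $\wQ$ is injective, $\varepsilon'=\varepsilon_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In both cases $V_\psi$ is free of rank one over $R$, so $Q$, $\wQ$ and $\varepsilon_0$ act by elements of $R[X^{\pm1}]$. We have to check that these elements are the ones computed from $\wedge^2\rho\otimes\eta$. Identify an algebraic closure of $\mathcal W[1/\ell]$ with $\C$, compatibly with $\Lambda$.

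In case (a), lift $\eta$ and the supercuspidal support of $\pi$ to characteristic zero. Then $\pi\boxtimes\eta$ is a subquotient of the reduction of a lattice in the induced representation, whose parameter reduces to that of $\pi\boxtimes\eta$ \cite{Vig}. The Bernstein centre acts on the induced representation by scalars. By exactness and functoriality, $\mathfrak E$ acts on $V_\psi$ by their reductions. The polynomials $Q$ and $\wQ$ commute with reduction because wild inertia is a pro-$p$ group, and $\varepsilon_0$ does so by \cite[Th\'eor\`eme 6.5]{Del}.

In case (b), locally on $\mathrm{Spec}\,R$ the pair $(\rho,\eta)$ is a base change of a pair defined over a reduced flat $\mathcal W$-algebra of finite type, and $\pi$ is a quotient of the base change of the corresponding universal co-Whittaker family \cite{HM15,HM18}. Both sets of elements commute with base change, and over this algebra they agree at every complex point. Hence they are equal.
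\end{proof}

The polynomial $Q$ depends on the choice of $\Phi$. The ideal of all common denominators of the integrals does not, and it is exactly the one predicted by the Galois side.

\begin{proposition}\label{denom}
Let $\Delta\in\mathfrak E[X^{\pm1}]$. Then $\Delta J(v,\phi)$ is a Laurent polynomial for all $V$, $v$ and $\phi$ if and only if the value of $\Delta$ at every complex irreducible representation is divisible by $L(X,\varrho)^{-1}$.
\end{proposition}

\begin{proof}
For a tempered pair, divide \eqref{fejs} by $B$ on the annulus and use \eqref{QL}. As above, it follows that $J/L(X,\varrho)$ is a Laurent polynomial. If the divisibility holds, every tempered specialisation of $\Delta J(v_K,\phi)$ is therefore a Laurent polynomial. Its degree is at most that of $\Delta QJ(v_K,\phi)$. By Lemma \ref{sep}, $\Delta J(v_K,\phi)$ is a Laurent polynomial.

Conversely, suppose that $\Delta$ clears all denominators. Let $\pi$ be induced from unitary supercuspidal representations, and let $\eta$ be unitary. Then $\Gamma_{JS}=\gamma(X,\varrho,\psi)^{-1}$ is a value of $J$. The poles of $L(X,\varrho)$ lie on $|X|=1$, and those of $L(q^{-1}X^{-1},\varrho^\vee)$ lie on $|X|=q^{-1}$. So $L(X,\varrho)^{-1}$ divides $\Delta$ at these points. They are Zariski dense in each Bernstein component. On a component $L(X,\varrho)^{-1}$ has constant degree and invertible extreme coefficients, so divisibility is a closed condition.
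\end{proof}

\begin{remark}
The passage from $\varepsilon$ to $\varepsilon_0$ cannot be avoided. Take $r=2$, $c=0$, $\eta=1$ and $R=\Fl$ with $\ell\mid q-1$, and let $\pi$ be generic with trivial central character. The integrals are Tate integrals. They are all Laurent polynomials, because $\vol(\mathcal O_F^\times)=0$ in $R$. Normalising by their greatest common divisor would thus give the $\varepsilon$-factor $(1-X)/(1-X^{-1})=-X$. This is $\varepsilon_0$, whereas the Artin $\varepsilon$-factor of the trivial character is $1$. So \eqref{rag}, read literally, is false modulo $\ell$. We have not determined the greatest common divisor of the integrals of a general modular representation, and Theorem \ref{main} does not require it.
\end{remark}

\end{document}
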